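# Regular Compact Stars and the Sharp Mass Bound in the Non-minimal $Y(R)F^2$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study charged perfect fluid stars in $Y(R)F^2$ gravity without the usual assumption that $Y_RF^2$ is constant. For any coupling, the static field equations reduce to one linear differential equation. We find a three-parameter family of exact stars with a regular center, decreasing density and pressure, subluminal sound speed and no surface layer. Their surface redshift takes every positive value, whereas the known conformally symmetric solutions are singular and have $z<0.732$. For a class of couplings containing those of the known isotropic solutions, we then prove that a regular star with $\rho\ge3p\ge0$ and given $M$, $Q$, $r_b$, where $0<|Q|<M$, exists if and only if the strict Buchdahl–Andréasson inequality holds. Lastly we show that, in the fixed model with $\alpha=3$, all these values are reached by stars in which the non-minimal interaction does not vanish.

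## I. INTRODUCTION

Static fluid spheres offer the simplest way to find out how compact a star can be in a given theory of gravity. Even in Einstein's theory, most exact interiors fail elementary tests of regularity [1]. For neutral spheres with non-increasing density, Buchdahl obtained $M/r_b<4/9$ [2].

Electric charge permits more compact objects, and many charged interiors are known [3]. In Einstein–Maxwell theory with $p_r\ge0$ and $p_r+2p_t\le\rho$, Andréasson [4] proved that $\sqrt M\le\sqrt{r_b}/3+\sqrt{r_b/9+Q^2/(3r_b)}$. Thin shells saturate this inequality, and so do certain isotropic stars in the limit of infinite central pressure [5].

Direct couplings between curvature and the Maxwell field go back to [6,7]. Sert applied the $Y(R)F^2$ model to radiation fluid stars [8], and in [9] obtained a family with two parameters $k,\alpha$ and redshift $z<\sqrt3-1$. Anisotropic stars with the same redshift limit were found in [10]. Larger redshifts were obtained for gravastars with $p=-\rho$ [11].

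All these solutions, like the recent black holes of [12], assume that $k=-\kappa^2Y_RF_{mn}F^{mn}$ is a non-zero constant. Since $k=0$ outside a star, $k$ then jumps at the boundary, although the field equations contain its second derivatives. In addition, the stars of [8–10] have $\rho\sim r^{-2}$ at the center, and their Lagrangian depends on the radius of the star.

Here we let $k$ vary. This removes the central singularity and the jump, and allows stars of all radii in a single theory. It also allows us to determine exactly which masses, charges and radii occur. The limiting inequality is Andréasson's. What is new is that it holds in this higher-order theory, and that regular isotropic stars fill the whole range below it.

Section II gives the model, and Section III the interior solutions. In Section IV we impose the continuity conditions, find the allowed masses, charges and redshifts, and treat the model with $\alpha=3$. The last section contains our conclusions.

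## II. THE MODEL FOR A REGULAR STAR

We take the torsion-free Lagrangian of [9], in units with $\kappa^2=1$:

$$\mathcal L=\tfrac12R*1-Y(R)F\wedge*F+2A\wedge J+L_{mat}.\tag{1}$$

With $k=-Y_RF_{mn}F^{mn}$ now a function, the field equations are $d(*YF)=J$ and

$$G_{ab}+kR_{ab}-\nabla_a\nabla_bk+g_{ab}\Box k=2Y\left(F_{ac}F_b{}^c-\tfrac14g_{ab}F_{mn}F^{mn}\right)+T_{ab},\tag{2}$$

where $T_{ab}$ describes a perfect fluid with density $\rho$ and pressure $p$. The trace of (2) is

$$\rho-3p=(1-k)R-3\Box k.\tag{3}$$

For a radial electric field $E$ we define $u=YE^2$ and $W=Y_R/Y$. Then

$$k=2W(R)\,u,\qquad q^2=Yu\,r^4,\tag{4}$$

where $q=YEr^2$ is the charge within the areal radius $r$.

We call a coupling *admissible* if it is positive, $C^1$ and non-decreasing on an interval containing $R=0$, with $Y(0)=1$ and $Y_R(0)=0$. The Reissner–Nordström (RN) metric then solves the same theory, with $k=0$.

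In the parameter range adopted in [9], the couplings found there are

$$Y=\left[1+c(-R)^{\alpha/(\alpha-2)}\right]^{-\nu},\qquad \alpha>2,\quad c,\nu>0.\tag{5}$$

They are all admissible on $R\le0$. For $\alpha=3$, the coupling $Y=(1-cR^3)^{-\nu}$ is admissible on the whole interval $R<c^{-1/3}$. The stars of [9] satisfy $\rho\ge3p$, and we keep this energy condition.

## III. SPHERICALLY SYMMETRIC SOLUTIONS WITH VARIABLE $k$

We use isotropic coordinates,

$$ds^2=-f^2dt^2+L^2S^2(d\xi^2+\xi^2d\Omega^2),\tag{6}$$

with the boundary at $\xi=1$. We take $L$ as the unit of length, so that $r=\xi S$, and write

$$x=\xi^2,\qquad s=1-x,\qquad N=fS,\qquad Z=(NS)^{1/4}.$$

A prime means $d/d\xi$, a dot means $d/dx$, and $\nabla^2$ is the flat Laplacian. Let the orthonormal radial and tangential components of the Einstein tensor be $p_0-u_0$ and $p_0+u_0$. The standard curvature formulas give

$$p_0=\frac{2(x\ddot N+2\dot N)}{NS^2},\qquad u_0=\frac{2x}{S^2}\left(\frac{\ddot N}{N}-\frac{2\dot N^2}{N^2}+\frac{2\dot f^2}{f^2}\right),\tag{7}$$

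$$S^2R=-8\frac{\nabla^2Z}{Z}-\frac32\frac{f'^2}{f^2},\qquad \Box k=\frac{(\xi^2Nk')'}{\xi^2NS^2}.\tag{8}$$

The radial and tangential components of $\nabla_a\nabla_bk$ are $(k''-k'S'/S)/S^2$ and $(1/\xi+S'/S)k'/S^2$. Hence the difference and the sum of the corresponding components of (2) are

$$u=(1+k)u_0+2x\frac{d}{dx}\left(\frac{\dot k}{S^2}\right),\tag{9}$$

$$p=(1+k)p_0+\frac{kR}{2}+\frac{2}{S^2}\left(x\ddot k+2\dot k+\frac{2x\dot N\dot k}{N}\right).\tag{10}$$

Equations (3), (4), (9) and (10) form the complete system. The Maxwell equation defines the charge density, and hydrostatic equilibrium follows from the Bianchi identity.

For a given coupling and metric, inserting (9) in $k=2Wu$ gives a *linear* equation for $k$. Each solution with $u\ge0$ is an interior, and every interior arises in this way. Alternatively, for a metric with $\dot R\neq0$ we may prescribe any $k$ for which $u>0$, and obtain the coupling from

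$$d\ln Y=\frac{k}{2u}\,dR.\tag{11}$$

The metric of [9] has $u_0=[1+(\alpha-2)br^\alpha]/(6r^2)$ and $R=-b(\alpha+2)r^{\alpha-2}$. With constant $k$, (11) reproduces (5).

To find regular interiors we take $0<|Q|<M$ and

$$S=1+M\psi+\mu\psi^2,\qquad N=1-\mu\psi^2,\qquad \mu=\tfrac14(M^2-Q^2).\tag{12}$$

For $\psi=1/\xi$ this is the RN metric. Replacing $1/\xi$ by a regular potential is a familiar device in Einstein's theory, both for $Q=0$ [13] and for $\mu=0$ [14].

Let $P=\partial_\psi(NS)=M-3M\mu\psi^2-4\mu^2\psi^3$. Using the identities $S_\psi^2=Q^2+4\mu S$ and $N+\psi S_\psi=S$ in (7) and (8), we find

$$R=\frac{2\psi^3P}{NS^3}B,\qquad p_0=\frac{\mu\psi^4}{NS^2}C,\qquad \frac{u_0}{x}=\frac{4Q^2\dot\psi^2}{S^4}+\frac{\mu\psi^4}{NS^2}D,\tag{13}$$

where

$$B=-\frac{4x\ddot\psi+6\dot\psi}{\psi^3},\quad C=-\frac{4(x\dot\psi^2+x\psi\ddot\psi+2\psi\dot\psi)}{\psi^4},\quad D=\frac{4(3\dot\psi^2-\psi\ddot\psi)}{\psi^4}.$$

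We shall use the two decreasing potentials in Table I.

| $n$ | $\psi_n$ | $B$ | $C$ | $D$ |
|---|---|---|---|---|
| 1 | $\dfrac{3+x}{1+3x}$ | $\dfrac{48s}{(3+x)^3}$ | $\dfrac{192s}{(3+x)^4}$ | $\dfrac{192s}{(3+x)^4}$ |
| 2 | $\dfrac{4(1+x)}{1+6x+x^2}$ | $\dfrac{s^2(15+10x-x^2)}{8(1+x)^3}$ | $\dfrac{s^2(10+11x+4x^2-x^3)}{4(1+x)^4}$ | $\dfrac{s^2(17+6x+x^2)}{4(1+x)^4}$ |

*Table I. Both potentials have $\psi(1)=1$ and $\dot\psi(1)=-1/2$. The functions $B/s^n$ and $C/s^n$ are positive and decreasing on $[0,1]$.*

With $\psi_c=\psi(0)$, we restrict the parameters by

$$\mu\psi_c^2(1+M\psi_c)\le\tfrac5{27}.\tag{14}$$

To see the effect of this condition, put $a=M\psi$ and $\sigma=\mu\psi^2$. Since $a\ge2\sqrt\sigma$, (14) gives $\sigma\le1/9$ and $\sigma/a\le1/6$ throughout the star. Thus $N>0$ and $\psi P=a-3a\sigma-4\sigma^2\ge16a/27$. Moreover,

$$\psi\,\partial_\psi\ln\frac{\psi^3P}{NS^3}=\frac{3(1-\sigma)}{1+a+\sigma}+\frac{2\sigma}{1-\sigma}-\frac{6a\sigma+12\sigma^2}{a-3a\sigma-4\sigma^2}>0,$$

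because the first fraction is at least $27\sigma/2$ and the last is at most $27\sigma/2$. The factor $\psi^4/(NS^2)$ also increases with $\psi$. It follows from (13) and Table I that

$$\frac{u_0}{x},\quad \frac{R}{s^n},\quad \frac{p_0}{s^n},\quad -\frac{\dot R}{s^{n-1}},\quad -\frac{\dot p_0}{s^{n-1}}\quad\text{are analytic and positive on }[0,1].\tag{15}$$

Our exact family is defined by (12) and

$$\psi=\frac{3+x}{1+3x},\qquad k=\epsilon\,x(1-x)^3,\qquad\epsilon>0.\tag{16}$$

Equations (9), (10) and (3) then give $u$, $p$ and $\rho$ as rational functions of $x$. The differences $(u-u_0)/x$, $p-p_0$ and $\rho-3p-R$ are $O(\epsilon s)$, with derivatives $O(\epsilon)$, uniformly on $[0,1]$.

By (15), for sufficiently small $\epsilon$ we have $u/x>0$, while $p$ and $\rho-3p$ are positive inside and have negative derivatives. Therefore

$$\rho>3p>0,\qquad \dot\rho<0,\qquad \dot p<0,\qquad 0<\frac{dp}{d\rho}<\frac13\qquad(0\le x<1).\tag{17}$$

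The coupling is given parametrically by

$$R=\frac{96\,s\,P}{(1+3x)^3NS^3},\qquad \ln Y=\int_1^x\frac{k\dot R}{2u}\,dx.\tag{18}$$

The integrand is rational and has no pole on $[0,1]$. Since $\dot R<0$, $Y$ is an analytic increasing function of $R$ on $[0,R(0)]$, and $Y=1+O(R^4)$. It is therefore admissible.

## IV. CONTINUITY CONDITIONS AND THE MASS BOUND

We call a solution a *regular star* if it has the following properties.

1. The functions $f>0$, $S>0$ and $k$ are $C^2$ in $x$ on $[0,1]$, and the charge density is bounded.
2. The region $r\ge r_b$ is RN, with $f^2=1-2M/r+Q^2/r^2>0$.
3. The quantities $f,f',S,S',k,k'$ and $q$ are continuous at the boundary.

The third property excludes surface layers in (2) and in the Maxwell equation. It includes $k(1)=k'(1)=0$, the analogue of the extra junction conditions of $f(R)$ gravity [15]. No non-zero constant $k$ can satisfy it.

In the family (16), $\psi$ agrees with $1/\xi$ to first order at the boundary, and $k$ has a triple zero there. We also have $Y=1$ and $u=Q^2/r_b^4$ at the boundary, so $q=Q$. At the center $q/\xi^3$ is analytic in $x$. We have thus shown the following.

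**Result 1.** *For $0<|Q|<M$ obeying (14) with $\psi_c=3$, and sufficiently small $\epsilon>0$, equations (12), (16) and (18) define a regular star satisfying (17). In units of $L$, its radius and surface redshift are*

$$r_b=1+M+\mu,\qquad z=\frac{M+2\mu}{1-\mu}.\tag{19}$$

Every $z>0$ occurs: take $\mu>0$ small and $M=z(1-\mu)-2\mu$. As for charged dust [14], large redshifts require $|Q|$ close to $M$. We now find the exact limit for each charge, with no ansatz for the metric.

**Result 2.** *Fix any admissible coupling, and let $0<\eta=|Q|/r_b<1$. Every regular star with $\rho\ge3p$ has $R\ge0$ and satisfies*

$$\frac M{r_b}<\left(\frac{1+\sqrt{1+3\eta^2}}3\right)^2,\qquad\text{equivalently}\qquad 1+z<\frac{3}{2-\sqrt{1+3\eta^2}}.\tag{20}$$

*Conversely, each triple $(M,Q,r_b)$ with $0<\eta<1$ and $|Q|<M$ that obeys (20) belongs to a regular star of this theory with $\rho\ge3p>0$ in the interior.*

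*The sign of $R$.* By (4) and admissibility, $k\ge0$. Suppose that $R<0$ at some $\xi_0<1$. Let $\xi_1$ be the first zero of $R$ beyond $\xi_0$, or $\xi_1=1$ if there is none.

Then $k(\xi_1)=k'(\xi_1)=0$. For $\xi_1=1$ this is the junction condition. Otherwise it holds because $W(0)=0$, so that $k\geq0$ has an interior zero at $\xi_1$.

Just below $\xi_1$ we have $k<1$ and $R<0$, so (3) gives $\Box k<0$. By (8), $\xi^2Nk'$ decreases strictly to zero as $\xi\uparrow\xi_1$. Hence $k'>0$ and $k<0$ just below $\xi_1$, a contradiction. Thus $R\ge0$.

*The bound.* Equation (8) now gives $\nabla^2Z\le0$, and integration from the center gives $Z'(1)\le0$. Equality would make $f$ and $S$ constant, and matching would force $M=Q=0$. So $Z'(1)<0$.

In the exterior $Z^4=fr^2/\xi^2$ and $\xi r'=rf$. With $f_b=f(1)$ we obtain

$$\frac{4Z'(1)}{Z(1)}=\frac{3f_b^2-4f_b+1-\eta^2}{2f_b}.\tag{21}$$

This is negative exactly when $|3f_b-2|<\sqrt{1+3\eta^2}$. Since $1+z=1/f_b$ and $2M/r_b=1+\eta^2-f_b^2$, (20) follows.

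*Existence.* For the given triple, $r_b$ lies outside the outer horizon and $f_b<1$. Hence (20) makes (21) negative. We construct an interior with $R=0$, which has $k=0$ and solves every admissible theory.

We use a phase plane, in the spirit of [16,17]. Set $\tau=\ln\xi$, $\chi=-4\xi Z'/Z$ and $\gamma=\xi N'/N$. Then (7) and (8) become

$$\begin{aligned}\tfrac12r^2R&=\chi_\tau-\Theta, &\Theta&=\chi^2+3\chi\gamma+3\gamma^2-\chi,\\ 2r^2p_0&=\gamma_\tau+\gamma^2+2\gamma,\\ r^2(u_0-p_0)&=U, &U&=(\chi+2\gamma)^2-\gamma^2-2\gamma.\end{aligned}\tag{22}$$

We need a curve from the origin to the RN data at $\tau=0$, traversed with $\chi_\tau=\Theta$. The conditions $p_0>0$ and $u_0>0$ amount to

$$\gamma_\tau>\Gamma\equiv-\gamma^2-2\gamma+2\max(0,-U).\tag{23}$$

For the outer arc, first continue the RN metric to $\tau<0$. Outside the horizon it has

$$\chi=\frac{\psi P}{NS},\qquad\gamma=\frac{2\mu\psi^2}{N}>0,\qquad U=\frac{Q^2}{r^2}>0.$$

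By (21), $\chi(0)>0$. Since $NS$ falls to zero at the horizon, $\chi(-\tau_0)<0$ at some point $-\tau_0<0$ outside it. Now solve

$$\chi_\tau=\Theta,\qquad\gamma_\tau=-\gamma^2-2\gamma+\delta_0\tau^2\tag{24}$$

with the RN data at $\tau=0$. For $\delta_0=0$ this gives the RN curve. For small $\delta_0>0$ we therefore still have $\gamma>0$ and $U>0$ on $[-\tau_0,0]$, and $\chi(-\tau_0)<0$. In particular, (23) holds for $\tau<0$.

For the inner arc take $\chi=3\gamma^2/(5+K\gamma)$, with $\gamma>0$ and a constant $K>0$. On it $\Theta>3\gamma^2-\chi>0$, and

$$\gamma_\tau=\frac{\Theta}{d\chi/d\gamma}>\gamma\,\frac{(4+K\gamma)(5+K\gamma)}{10+K\gamma}\ge2\gamma>\Gamma.$$

Near the origin $\gamma_\tau=2\gamma+O(\gamma^2)$ is analytic in $\gamma$. Separation of variables shows that $\gamma$ is analytic in $x$, with a simple zero. Hence $N$ and $S$ are analytic and positive at the center. The inequalities $2r^2p_0>4\gamma$ and $2r^2u_0>7\gamma^2$ show that $p_0$ and $u_0/x$ are positive there.

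Along the outer arc, $\chi-3\gamma^2/(5+K\gamma)$ is negative at $-\tau_0$ and, for large $K$, positive at $0$. So the two arcs meet. We follow the inner arc to a meeting point and then the outer arc to $\tau=0$.

Near the corner $\Theta>0$, so the curve is a graph $\gamma(\chi)$ and (23) reads $d\gamma/d\chi>\Gamma/\Theta$. Both one-sided slopes satisfy this strictly, so it survives a sufficiently small smooth rounding of the corner. On the rounded part we recover $\tau$ from $d\tau=d\chi/\Theta$.

Finally we integrate for $N$ and $S$ from their RN boundary values. This gives a regular star with $\rho=3p=3p_0$, $u=u_0$ and $q(1)=Q$. By (24), $p_0/s^2$ is positive on $[0,1]$. This completes the proof of Result 2.

The proof of (20) also applies to anisotropic matter with $\rho\ge p_r+2p_t$, since the matter enters only through (3). It further shows that the solutions of [9], which have $R<0$, cannot be made regular by changing the core and the surface layer while keeping the coupling and the condition $\rho\ge3p$.

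### A. The model with $\alpha=3$

The stars just constructed have $k=0$. We now fix $Y=(1-cR^3)^{-\nu}$, with arbitrary $c,\nu>0$, and obtain stars in which the non-minimal interaction is present.

**Result 3.** *In this model:*

*(a) Every triple in the converse part of Result 2 belongs to a regular star with $R>0$, $k>0$ and $\rho>3p>0$ for $0<\xi<1$.*

*(b) Fix $M/L$ and $Q/L$, with $0<|Q|<M$, obeying (14) with $\psi_c=4$. For all sufficiently large $L$, the metric (12) with $\psi=\psi_2$ is exactly the metric of a regular star that satisfies (17) and has $k>0$ for $0<\xi<1$. Every $z>0$ occurs among these stars.*

Both parts rest on the following lemma.

**Lemma.** *Let the metric depend smoothly on $(x,\lambda)\in[0,1]\times[0,\lambda_0]$, with $v_0=u_0/x>0$. Suppose that*

$$w\equiv2xW(R)=\epsilon\,x s^4w_1(x,\lambda),$$

*where $w_1$ is smooth and positive, and $0<\epsilon\to0$ as $\lambda\to0$. Let the metric and $w_1$ be analytic in $x$ near $x=0$. Then for small $\lambda>0$, equations (4) and (9) have a solution that is analytic at $x=0$ and satisfies $u/x>0$ and*

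$$\frac{d^jk}{dx^j}=O(\epsilon s^{4-j}),\qquad j=0,1,2,3.\tag{25}$$

*Proof.* With $u=xv$ and $k=wv$, equation (9) becomes

$$v=v_0+Tv,\qquad Tv\equiv v_0wv+2\frac d{dx}\left[S^{-2}\frac{d(wv)}{dx}\right].$$

The operator $T$ maps $s^j$ times a smooth function to $\epsilon s^{j+2}$ times a smooth function. For small $\lambda$ we therefore have $|T^2v_0|\le C_0\epsilon^2s^4$ and $|Ts^4|\le s^4/2$. Writing $v=v_0+Tv_0+h/w$, we must solve

$$\mathcal Dh\equiv-2\frac d{dx}\left(S^{-2}\dot h\right)+\left(\frac1w-v_0\right)h=T^2v_0.\tag{26}$$

For small $\lambda$ the coefficient $1/w-v_0$ is positive on $(0,1)$, so the maximum principle applies. The function $\bar h=2C_0\epsilon^2s^4w$ satisfies

$$\mathcal D\bar h=2C_0\epsilon^2(s^4-Ts^4)\ge|T^2v_0|.$$

The solutions of (26) on $[1/i,1-1/i]$ with zero boundary values thus obey $|h|\le\bar h$. The equation bounds their derivatives on compact subintervals. A subsequence therefore converges, as $i\to\infty$, to a solution on $(0,1)$ with $|h|\le\bar h$.

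The point $x=0$ is a regular singular point of (26), with exponents $0$ and $1$. The Frobenius recursion gives a convergent solution $\sum_{j\ge1}h_jx^j$ for every $h_1$. The remaining homogeneous solution does not vanish at $x=0$. Since $h(0)=0$, our $h$ is one of these series, and $h/w$ is analytic there.

From $h/w=O(\epsilon^2s^4)$ and (26), the derivative of $S^{-2}\dot h$ is $O(\epsilon^2s^4)$. Since $h=O(s^8)$, we have $\dot h(1)=0$. Hence $\dot h=O(\epsilon^2s^5)$ and $\ddot h=O(\epsilon^2s^4)$. For $x\ge1/2$ this gives $d(h/w)/dx=O(\epsilon s)$. For $x\le1/2$ the same estimate follows from

$$\frac d{dx}\frac hx=\frac1{x^2}\int_0^xy\,\ddot h(y)\,dy=O(\epsilon^2).$$

Thus $v-v_0=O(\epsilon s^2)$, with derivative $O(\epsilon s)$, and in particular $v>0$. The relation $k=wv$ gives (25) for $j=0,1$. The equation $2\,d(S^{-2}\dot k)/dx=v-v_0-v_0k$ gives it for $j=2,3$. ∎

By (25), $k$ satisfies its junction conditions and $u(1)=u_0(1)$. Equations (10) and (3) also give

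$$p-p_0=O(\epsilon s^2),\qquad\rho-3p-R=O(\epsilon s^2),\tag{27}$$

both with derivatives $O(\epsilon s)$.

*Proof of (b).* In units of $L$, the constant $c$ becomes $\epsilon=cL^{-6}$, and $W=3\nu\epsilon R^2/(1-\epsilon R^3)$. By (15) with $n=2$, the Lemma applies with $\lambda=\epsilon$. For large $L$, (15) and (27) imply (17). The redshift is again given by (19). ∎

*Proof of (a).* We keep $L$ fixed and deform the $R=0$ star of Result 2. For that star $\mathcal HZ=0$, where $\mathcal H=8\nabla^2+\frac32(f'/f)^2$. Choose a smooth $\beta\ge0$ supported on the inner arc away from the center, where $\xi f'/f=\chi+2\gamma>0$. Normalize it by

$$\int_0^1\xi^2Z\left(\tfrac32\beta Z-s^2\right)d\xi=0.$$

Define $\zeta=Z\varphi$ by $\varphi(1)=0$ and

$$8\xi^2Z^2\varphi'=\int_0^\xi\xi^2Z\left(\tfrac32\beta Z-s^2\right)d\xi.$$

Then $\mathcal H\zeta=\frac32\beta Z-s^2$. The function $\zeta$ is analytic in $x$ at the center and is $O(s^4)$ at the boundary.

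For small $\lambda>0$ define a new metric by

$$Z_\lambda=Z+\lambda\zeta,\qquad (f_\lambda'/f_\lambda)^2=(f'/f)^2-\lambda\beta,\qquad f_\lambda(1)=f(1),$$

with $f_\lambda'/f_\lambda=f'/f$ outside the support of $\beta$. It matches the same exterior, and (8) gives exactly

$$Z_\lambda S_\lambda^2R_\lambda=\lambda s^2+\tfrac32\lambda^2\beta\zeta.$$

Thus $R_\lambda/(\lambda s^2)$ is smooth and positive. The function $u_0/x$ stays positive and keeps its boundary value, while $p_0$ changes by $O(\lambda s^2)$. The Lemma applies with $\epsilon=\lambda^2$. Since $p_0/s^2>0$ at $\lambda=0$, (27) gives $p>0$ and $\rho-3p>0$ inside the star for small $\lambda$. ∎

## V. CONCLUSION

We have removed the constraint $Y_RF^2=\text{constant}$ from the stellar problem of the $Y(R)F^2$ theory. In place of the singular two-parameter solutions of [9], we obtained an exact three-parameter family that is regular at the center, satisfies all junction conditions and has a causal equation of state.

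For every admissible coupling, with $\rho\ge3p\ge0$ and $0<|Q|<M$, the possible masses, charges and radii are exactly those allowed by (20). The limit $z<0.732$ therefore comes from the conformally symmetric ansatz. The true limit tends to $2$ for small charge, equals $3$ at $Q^2/r_b^2=3/16$, and diverges as $|Q|\to r_b$. In the model with $\alpha=3$, one fixed Lagrangian yields the whole range with a non-vanishing non-minimal interaction.

As in [9], the equation of state and the charge distribution are determined by the solution. Our constructions use small $k$, although the bound holds for $k$ of any size. We have not determined which stars with $|Q|\ge M$ exist, and we have not studied dynamical stability.

## References

[1] M. S. R. Delgaty and K. Lake, Comput. Phys. Commun. **115**, 395 (1998).

[2] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[3] B. V. Ivanov, Phys. Rev. D **65**, 104001 (2002), arXiv:gr-qc/0203070.

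[4] H. Andréasson, Commun. Math. Phys. **288**, 715 (2009), arXiv:0804.1882.

[5] J. P. S. Lemos and V. T. Zanchin, Class. Quantum Grav. **32**, 135009 (2015), arXiv:1505.03863.

[6] A. R. Prasanna, Phys. Lett. A **37**, 331 (1971).

[7] I. T. Drummond and S. J. Hathrell, Phys. Rev. D **22**, 343 (1980).

[8] Ö. Sert, Eur. Phys. J. C **77**, 97 (2017), arXiv:1611.03821.

[9] Ö. Sert, Eur. Phys. J. C **78**, 241 (2018), arXiv:1801.07493.

[10] Ö. Sert, F. Çeliktaş and M. Adak, Eur. Phys. J. C **78**, 824 (2018), arXiv:1805.07730.

[11] Ö. Sert and M. Adak, arXiv:2110.11092.

[12] Ö. Sert, arXiv:2612.32556.

[13] H. A. Buchdahl, Astrophys. J. **140**, 1512 (1964); D. Vogt and P. S. Letelier, Mon. Not. R. Astron. Soc. **402**, 1313 (2010).

[14] W. B. Bonnor and S. B. P. Wickramasuriya, Mon. Not. R. Astron. Soc. **170**, 643 (1975).

[15] N. Deruelle, M. Sasaki and Y. Sendouda, Prog. Theor. Phys. **119**, 237 (2008); J. M. M. Senovilla, Phys. Rev. D **88**, 064015 (2013).

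[16] H. Bondi, Proc. R. Soc. Lond. A **282**, 303 (1964).

[17] P. Karageorgis and J. G. Stalker, Class. Quantum Grav. **25**, 195021 (2008).
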